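# Critical temperature of a trapped atomic Fermi gas from intrashell to bulk pairing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the BCS critical temperature of a two-component Fermi gas in a spherical harmonic potential, keeping the pairing between all shells and the full radial shape of the gap. The kernel of the linearized gap equation is obtained in closed form for any number of atoms. For large clouds we prove that it reduces to a one-dimensional eigenvalue problem, with an error bound that holds on both sides of $k_BT=\hbar\omega_T$. The known intrashell formula for $T_c$ turns out to be a strict lower bound in this limit. Its pole is replaced by an inverse square root singularity at a coupling smaller by the factor $32/15\pi$. Beyond this point $T_c$ follows from a single radial Schrödinger equation, rises in a steep step, and joins the Ginzburg-Landau result. We also find the critical coupling of a closed-shell gas. As in the intrashell formula, the Hartree field and induced interactions are not included.

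PACS numbers: 03.75.Ss, 05.30.Fk, 74.20.Fg

Fermionic atoms can now be prepared shell by shell in tight traps, and their pairing has been followed from the few-body limit towards the bulk [1]. Such experiments raise a basic theoretical question. How does the pairing instability of a degenerate oscillator shell turn into that of a Fermi sea as the attraction grows?

We address this question for equal populations of two hyperfine states in a three-dimensional spherical trap, with a zero-range interaction of scattering length $a<0$. We set $\hbar$, $k_B$, the atomic mass and the trap frequency $\omega_T$ equal to one. The chemical potential is $\mu=n_F+3/2+\delta$ with $|\delta|\le1/2$, so that $\delta=0$ is a half-filled shell and $\delta=1/2$ a closed one. With $k_F=\sqrt{2\mu}$, the coupling constant is $\lambda=2k_F|a|/\pi$. Building on refs. [2,3], Bruun [4] found for $\delta=0$

$$T_c=\frac{G}{2-4G\ln(e^\gamma n_F)},\qquad 2G=\bar\rho\lambda,\quad\bar\rho=\frac{32}{15\pi},\tag{1}$$

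where $\gamma$ is Euler's constant. This formula assumes a common gap for all orbitals, no pairing between different shells, and a cutoff at $2n_F$. It is meant for $T_c\ll1$. Heiselberg [5] extended the constant-gap model to stronger coupling.

For $T_c\gg1$, Baranov and Petrov [6] calculated the shift from the bulk value by Ginzburg-Landau theory. Later gradient expansions [7] and the rigorous results for weak external fields [8] also need a coherence length that is short on the scale of the potential. Between the two limits, the Bogoliubov-de Gennes (BdG) equations have been solved numerically [3,9]. We are not aware of a controlled analytical solution there.

Our results are expressed through

$$\Lambda=\ln\frac{4\mu}{e^2},\qquad T_0=\frac{2e^\gamma}{\pi}e^{\Lambda-1/\lambda},\qquad t=T_0\sqrt\lambda,\tag{2}$$

where $T_0$ is the bulk BCS temperature at the central density. We take $\mu\to\infty$ and $\lambda\to0$, and write $\simeq$ when a ratio tends to one.

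The first result concerns the intrashell side. On $0<\theta<\pi/2$ introduce the orthonormal basis $e_k$ and a diagonal operator $Q$ by

$$e_k=\frac{2}{\sqrt\pi}\sin[2(k+1)\theta],\qquad Qe_k=Q_ke_k,\quad Q_k=\frac{1+(-1)^k}{2(k+1)},\quad k\ge0.\tag{3}$$

For $0\le x<1$, let $\tau(x)$ be the largest eigenvalue of $Q^{1/2}(\sec\theta-x)^{-1}Q^{1/2}$. If $\delta=0$ and $\lambda\Lambda\to x$, then

$$T_c\simeq\frac\lambda4\tau(x),\qquad \tau(x)>\frac{\bar\rho}{1-\bar\rho x},\qquad \tau(x)\simeq\frac1{\sqrt{2(1-x)}}\ \text{ as }x\to1.\tag{4}$$

Equation (1) corresponds to the lower bound in the middle. That bound stays finite at $x=1$ and has its pole at $x=1.47$, so Eq. (1) can be too small by an arbitrarily large factor.

The second result covers stronger coupling. Define

$$\Phi(z)=\int_0^\infty\frac{dv}{\sinh v}\Big(1-\frac{\sin zv}{zv}\Big),\qquad W_\sigma(q)=\ln\sigma+\Phi\Big(\frac q{2\pi\sigma}\Big).\tag{5}$$

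Let $\mathcal E(\sigma,\kappa)$ be the ground state energy of

$$-\frac12\frac{d^2}{dq^2}+W_\sigma(q)-\frac\kappa q\tag{6}$$

on $q>0$, for wave functions vanishing at $q=0$. As $\sigma\to0$ the potential becomes $W_0=\ln(q/\pi)+\gamma-1$. The ground state energy in the potential $\ln q$ is $\epsilon_0\approx0.698$ [10], and we put

$$t_*=e^{\mathcal E(0,0)}=\pi^{-1}e^{\epsilon_0+\gamma-1}\approx0.419.\tag{7}$$

If $\delta=0$, $\liminf\lambda\Lambda\ge1$, and $t$ stays away from $t_*$, then $T_c\simeq T_*$, where $T_*$ is the unique root of

$$\ln t=\mathcal E\Big(T_*\sqrt\lambda,\ \frac{\sqrt\lambda}{4T_*}\Big).\tag{8}$$

Thus $T_c$ is of order $\lambda^{1/2}$ at fixed $t<t_*$ and of order $\lambda^{-1/2}$ at fixed $t>t_*$. The phase boundary inside this step is given by Eqs. (17) and (18) below.

The third result is that a closed-shell gas first becomes superfluid at a coupling $\lambda_c$ with

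$$\frac1{\lambda_c}=\ln\mu-\frac12\ln\ln\mu+\ln8-1-\epsilon_0+o(1).\tag{9}$$

The constant-gap value $G_c=1/[2\ln(4e^\gamma n_F)]$ [3,5] is therefore asymptotically too large by 47%.

We now derive these statements, starting from the linearized BdG equations. As in the earlier work, the pairing field $\Delta(r)$ is real and spherically symmetric. Let $P_n$ project on the shell with energy $\xi_n=n+3/2-\mu$. By parity, $\Delta$ only connects shells $s+j$ and $s-j$ with integer $s$ and $j$. Their pair propagator is $L(\xi_s,j)$, where

$$L(\xi,j)=\frac{\tanh\frac{\xi+j}{2T}+\tanh\frac{\xi-j}{2T}}{4\xi}=\frac{\sinh(\xi/T)}{2\xi[\cosh(\xi/T)+\cosh(j/T)]}.\tag{10}$$

In units of $N_0=k_F/2\pi^2$, the pair susceptibility is

$$X=\lim_{S\to\infty}\Big[\frac1{N_0}\sum_{s\le S}\sum_{|j|\le s}L(\xi_s,j)\,\|P_{s+j}\Delta P_{s-j}\|^2-\sqrt{\frac S\mu}\int\Delta^2d^3r\Big],\tag{11}$$

with the Hilbert-Schmidt norm. The last term is the usual zero-range renormalization [11]. It subtracts the free two-body kernel below the same pair energy $2S$.

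Let $E(T)$ be the supremum of $X$ over fields with $\int\Delta^2d^3r=1$, taken to be polynomials in $r^2$ times $e^{-r^2}$. The normal state is unstable when $\lambda E(T)>1$, and $T_c$ is the supremum of such temperatures at fixed $\mu$.

The norms in Eq. (11) can be found exactly. Put $b_K=\Gamma(K+3/2)/K!$, and let $\varphi_K(r)=(2\pi b_K)^{-1/2}L_K^{1/2}(r^2)e^{-r^2/2}$ be the $s$-wave oscillator states. Let $p^s_k(K)$, $0\le k\le s$, be the orthonormal polynomials on $K=0,\dots,s$ for the weight $b_Kb_{s-K}$, with $p_k^s(0)>0$. They are Hahn polynomials with both parameters equal to $1/2$ [12]. Write

$$\Delta(r)=2^{3/4}\sum_K(-1)^Kc_K\varphi_K(\sqrt2r),\qquad u_{sk}=\mu^{-1/4}\sum_{K=0}^sb_K^{1/2}b_{s-K}\,p_k^s(K)\,c_K,\tag{12}$$

so that $\int\Delta^2d^3r=\sum c_K^2$. We claim that

$$\|P_{s+j}\Delta P_{s-j}\|^2=N_0\sum_{k=|j|,|j|+2,\dots}^{k\le s}\frac{u_{sk}^2}{k+1}.\tag{13}$$

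To prove this, regard the kernel of $\Delta$ as a two-particle wave function. With $\mathbf r_\pm=(\mathbf r_1\pm\mathbf r_2)/\sqrt2$ and $\varphi_i(0)=\sqrt{2b_i}/\pi$,

$$\Delta(r_1)\delta(\mathbf r_1-\mathbf r_2)=\frac{2^{-1/4}}{\pi}\sum_{K,i}c_Kb_i^{1/2}(-1)^K\varphi_K(r_+)\varphi_i(r_-).\tag{14}$$

We need the squared norm of the component in which the two atoms have $n_1=s+j$ and $n_2=s-j$ quanta. Use the Bargmann representation, with variables $(\mathbf z\pm i\mathbf w)/\sqrt2$ for the two atoms. The state $(-1)^K\varphi_K\varphi_i$ becomes $(\mathbf z^2)^K(\mathbf w^2)^i/\sqrt{(2K+1)!(2i+1)!}$. The operator $e^{i\alpha(n_1-n_2)/2}$ becomes a real rotation of $(\mathbf z,\mathbf w)$ in six dimensions, mixing $\mathbf z$ and $\mathbf w$ through the angle $\alpha/2$.

Let $U_k$ be the Chebyshev polynomials of the second kind, and set

$$H_k=(\mathbf z^2+\mathbf w^2)^k\,U_k\Big(\frac{\mathbf w^2-\mathbf z^2}{\mathbf w^2+\mathbf z^2}\Big)=\frac{\mathrm{Im}(|\mathbf w|+i|\mathbf z|)^{2k+2}}{2|\mathbf z||\mathbf w|}.$$

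The second form shows that $H_k$ is harmonic. The normalized states $|k\rangle\propto(\mathbf z^2+\mathbf w^2)^{s-k}H_k$ thus have different six-dimensional angular momenta. They are orthogonal, and no rotation connects them.

The first $k+1$ of these states span the same space as $(\mathbf z^2)^i(\mathbf z^2+\mathbf w^2)^{s-i}$ with $i\le k$. By the binomial theorem, the latter state has components $\sqrt{b_Kb_{s-K}}$ times a polynomial of degree $i$ in $K$. Hence $|k\rangle$ has components $\sqrt{b_Kb_{s-K}}\,p_k^s(K)$, and its amplitude in Eq. (14) is $\sqrt{N_0}\,u_{sk}$.

Finally, rotate $H_k$ through $\alpha/2$ and average over separate rotations of $\mathbf z$ and $\mathbf w$. The result is harmonic and invariant, so it is a multiple of $H_k$. Evaluating it at $\mathbf z=0$, $|\mathbf w|=1$ fixes the multiple:

$$\langle k|e^{i\alpha(n_1-n_2)/2}|k\rangle=\frac{U_k(\cos\alpha)}{k+1}=\frac1{k+1}\sum_{j=-k,-k+2,\dots,k}e^{ij\alpha}.\tag{15}$$

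Taking Fourier coefficients proves Eq. (13). Equation (15) is the $s$-wave Raynal-Revai coefficient of few-body theory, where the link between oscillator states, hyperspherical harmonics and Hahn polynomials is also known [13].

Now put $\ell(\xi)=L(\xi,0)$ and $D(\xi,j)=\ell(\xi)-L(\xi,j)$. Let $D_k(\xi)$ be the mean of $D(\xi,j)$ over $j=-k,-k+2,\dots,k$. Since $\sum_ku_{sk}^2=\mu^{-1/2}\sum_Kb_{s-K}c_K^2$, Eq. (11) becomes

$$X=\sum_KV_Kc_K^2-\sum_s\sum_{k\le s}D_k(\xi_s)u_{sk}^2,\qquad V_K=\frac1{\sqrt\mu}\lim_{S\to\infty}\Big[\sum_{s=K}^Sb_{s-K}\ell(\xi_s)-\sqrt S\Big].\tag{16}$$

This form is exact for all $\mu$ and $T$.

As a check, take $s=2$ and $j=0$. In units of $(2\pi)^{-3/2}$, the two nonzero eigenvalues of the form (13) have sum $125/64$ and product $23/32$. Direct integration over the $s$ and $d$ orbitals gives a pairing matrix with diagonal entries $41/64$ and $21/16$ and off-diagonal entry $5\sqrt5/32$. It has the same trace and determinant.

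For $\delta=0$ and $\lambda\to0$ at any fixed $n_F$, only the term $L(0,0)=1/4T$ survives. The ratio $4T_c/\lambda$ then tends to the largest eigenvalue of $\sum_kQ_ku_{n_Fk}^2$. For $n_F=0,1,2$ this is $0.724$, $0.701$ and $0.692$, compared with $\bar\rho=0.679$.

We next turn to large clouds. Sums over $\xi$ run over $\mathbb Z-\delta$ from now on. Put $d_k=\sum_\xi D_k(\xi)$ and $f_k=\lim_{S\to\infty}[\sum_{|\xi|\le S}\ell(\xi)-\ln S]-d_k$. For $u=\sum u_ke_k$ define

$$E_\infty(T)=\sup_u\frac{\int(\Lambda+2\ln\cos\theta)\,u^2d\theta+\sum_kf_ku_k^2}{\int u^2\sec\theta\,d\theta}.\tag{17}$$

One may think of $\sin\theta$ as the radius in units of the Thomas-Fermi radius. We shall prove that, for $\mu$ large enough and $T/\mu$ small enough,

$$|E-E_\infty|\le C\big(B\mu^{-\nu}+\sqrt{T/\mu}\big),\qquad B=\ln\mu+\frac1{T+|\delta|}.\tag{18}$$

Here $C$ denotes absolute constants and $\nu>0$. The proof gives $\nu=1/625$, which we have not tried to optimize. It compares both $E$ and $E_\infty$ with a problem truncated in $k$.

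We first collect some bounds. By Eq. (10),

$$D(\xi,j)=\ell(\xi)\,\frac{\cosh(j/T)-1}{\cosh(\xi/T)+\cosh(j/T)},$$

which increases with $|j|$. Treating $|j|$ above and below $(T+|\xi|)/2$ separately gives

$$\ell(\xi)\le\frac C{T+|\xi|},\qquad0\le D(\xi,j)\le C\ell(\xi)\min\Big\{1,\frac{j^2}{(T+|\xi|)^2}\Big\}.\tag{19}$$

The values of $j$ entering $D_k$ and $D_{k+1}$ interlace, so $0\le(k+2)D_{k+1}-(k+1)D_k\le2D(\xi,k+1)$. Therefore

$$D_{k+2}\ge D_k,\qquad\sum_\xi|D_{k+1}-D_k|\le C\,\frac{B+\ln(k+2)}{k+1}.\tag{20}$$

Also $|f_0|\le CB$, and $d_k\le CB$ for $k\le\mu$.

Represent a sequence $c_K$ by the step function $c(y)=\sqrt\mu\,c_K$, $K=\lfloor\mu y\rfloor$, which has the same norm in $L^2(0,\infty)$. Let $\rho=\sqrt{1-y}$ for $y<1$ and $\rho=0$ otherwise.

To evaluate $V_K$, put $z=\mu-3/2-K$ and suppose $z\ge1$. Since $b_i=\sqrt i+O((i+1)^{-1/2})$,

$$\sum_{i\le S}b_i\ell(i-z)=\sqrt z\sum_{i\le S}\ell(i-z)+\sum_{i\le S}\frac{\tanh[(i-z)/2T]}{2(\sqrt i+\sqrt z)}+O(B).$$

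In the first sum we use the definition of $f_0$. In the second we replace $\tanh$ by its sign and the sum by an integral. Up to $O(1+\sqrt T)$, the two terms are $\sqrt z[f_0+\frac12\ln(Sz)]$ and $\sqrt S+\sqrt z[\ln(4z)-2-\frac12\ln(Sz)]$. Hence

$$V_K=V(y)+O\big(\mu^{-1/2}(B+\sqrt T)\big),\qquad V=\rho\,(\Lambda+f_0+2\ln\rho).\tag{21}$$

For $z<1$ we have $\ell(i-z)\le1/(2i-2)$ when $i\ge2$. Equation (21) then still holds as an upper bound, which is all we need there.

Choose cutoffs $m=\lfloor\mu^{1/125}\rfloor$ and $M=m^6$, and put $\eta=m^{-1/5}$. The Hahn recurrence [12] reads

$$(s-2K)p_k^s=\beta_{k+1}p^s_{k+1}+\beta_kp^s_{k-1},\qquad 2\beta_k=\sqrt{(s+3/2)^2-(k+1/2)^2},$$

with $p^s_{-1}=0$ and $(p_0^s)^{-2}=\pi(s+1)(s+2)/8$. For $k,|\xi_s|\le M$, it differs from the Chebyshev recurrence by $O(1/\mu)$. Iterating with $|U_k|\le k+1$ gives $p_k^s/p_0^s=U_k(1-2K/s)+O(M^3/\mu)$. Using also $|U_k'|\le(k+1)^3$, we find in this range, for normalized $c$,

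$$u_{sk}=u_k+O(M^4\mu^{-1/4}),\qquad u_k=\sqrt{8/\pi}\int_0^1y^{1/4}\rho\,U_k(1-2y)\,c(y)\,dy.\tag{22}$$

Likewise $\sum_{k\le s}u_{sk}^2=\int\rho c^2dy+O(\sqrt{M/\mu})$.

With $y=\sin^2\theta$, the $u_k$ are the coefficients of $u=\sqrt{\cos\theta\sin2\theta}\,c$ in the basis (3). Thus $\sum u_k^2=\int\rho c^2dy$, and $E_\infty$ is the supremum of

$$X_\infty=\int Vc^2dy-\sum_kd_ku_k^2\tag{23}$$

over normalized $c$ supported in $[0,1]$. Replacing $d_k$ by $d_m$ for all $k>m$ gives the truncated form

$$\tilde X=\int\tilde Vc^2dy+\sum_{k<m}(d_m-d_k)u_k^2,\qquad\tilde V=\rho\,(\Lambda+f_m+2\ln\rho).\tag{24}$$

Call its supremum on $L^2(0,\infty)$ $\tilde E$.

For the upper bound, drop the terms with $|\xi_s|>M$ from Eq. (16), which can only raise $X$. For $k\ge m$ use $D_k\ge D_m-|D_{m+1}-D_m|$, at a cost $CB/m$. Then insert Eqs. (21) and (22), the latter at a cost $CBM^5\mu^{-1/4}$. Restoring the full sum over $\xi$ costs $Cm^2/M^2$ by Eq. (19). The same inequality for $D_k$ applies to Eq. (23), so

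$$E\le\tilde E+C\big(B\eta+\sqrt{T/\mu}\big),\qquad E_\infty\le\tilde E+CB\eta.\tag{25}$$

For the lower bound we construct a normalized trial function with

$$c=y^{1/4}F(\rho),\qquad F(0)=0,\qquad|F'|\le Cm^5,\qquad X_\infty\ge\tilde E-CB\eta.\tag{26}$$

Positivity of $L$ and Eq. (19) give $f_m\ge-\ln(m+T)-C$. Hence $\max\tilde V=\Lambda+f_m>0$, attained at $y=0$. There are two cases.

If $\tilde E<\max\tilde V+B\eta$, take $F\propto\rho^{2m-2}$. Then $u_k=0$ for $k\ge m$, so $X_\infty=\tilde X$. Moreover $\int yc^2dy\le C/m$ and $|u_k|\le C\int|u|d\theta\le Cm^{-1/4}$. By Eq. (20), $d_m-d_k\ge-CB/(k+1)$. Thus $X_\infty\ge\max\tilde V-CBm^{-1/2}\ln m$, and Eq. (26) holds.

Otherwise $\tilde E$ is an eigenvalue, because Eq. (24) is a finite-rank perturbation of $\tilde V$. Its eigenfunction satisfies $u=\Omega v$, with

$$\Omega=\frac{B\rho}{\tilde E-\tilde V},\qquad v=\frac1B\sum_{k<m}(d_m-d_k)u_ke_k.$$

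Here $\|v\|\le C$ and $|d\Omega/d\rho|\le C\eta^{-2}$. The function $F=\sqrt{8/\pi}\,\Omega\sum v_kU_k(2\rho^2-1)$ therefore obeys the first three conditions in Eq. (26).

By Jackson's approximation theorem, $\Omega$ lies uniformly within $C\eta^{-2}/(i+1)$ of a polynomial of degree $i$ in $\cos2\theta$. That polynomial times $v$ has no components with $k\ge m+i$, so $\sum_{k\ge m+i}u_k^2\le C\eta^{-4}(i+1)^{-2}$. Equation (20) gives $d_k-d_m\le CB(k-m)/m$. Summing over $i$, we obtain $\tilde E-X_\infty\le CB\eta^{-4}/m=CB\eta$, which completes Eq. (26).

It remains to insert this trial function in the exact form (16). Take $c_K=\mu^{-3/4}b_K^{1/2}F_K$, where $F_K$ is the value of $F$ at $y=(K+3)/\mu$. This step function lies within $Cm^5\mu^{-1/4}$ of $c$, and it vanishes unless $z\ge1$. The Hahn difference equation [12], summed by parts, gives

$$\begin{aligned}\sum_kk(k+2)u_{sk}^2&=\mu^{-2}\sum_{K<s}b_Kb_{s-K}(K+\tfrac32)(s-K)(F_{K+1}-F_K)^2\\&\le Cm^{10}(1+s/\mu)^{3/2}\ln\mu.\end{aligned}\tag{27}$$

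By Eqs. (19) and (27), the terms of Eq. (16) with $k>M$ or $|\xi_s|>M$ total at most $CBm^{10}M^{-2}\ln\mu\le CB\eta$. Equations (21) and (22) apply to the remaining terms. Hence $E\ge X_\infty-C(B\eta+\sqrt{T/\mu})$. Together with Eqs. (25) and (26), this proves Eq. (18).

We now extract the critical temperature, for $\delta=0$ or $1/2$. The number $f_k$ is the mean over $j=-k,-k+2,\dots,k$ of $w_j=\lim_{S\to\infty}[\sum_{|\xi|\le S}L(\xi,j)-\ln S]$. Expanding $L$ in Matsubara frequencies $\omega=(2n+1)\pi T$ and summing over $\xi$ gives

$$w_j=\bar w(j)+2\pi T\sum_{\omega>0}\frac{\omega[R(\omega)-1]}{\omega^2+j^2},\qquad\bar w(j)=-\ln(2\pi T)-\mathrm{Re}\,\psi\Big(\frac12+\frac{ij}{2\pi T}\Big).\tag{28}$$

Here $\psi$ is the digamma function, $R=\coth\pi\omega$ for $\delta=0$, and $R=\tanh\pi\omega$ for $\delta=1/2$.

For $j\ne0$ the frequency sum is $O(j^{-2})$, uniformly in $T$. Since $|\bar w'|\le C/(T+|j|)$, $w_j$ differs from the mean of $\bar w$ on $[j-1,j+1]$ by $O(1/|j|)$. For $j=0$ that mean is $-\ln(1+T)+O(1)$. So is $w_0$, apart from an extra $1/4T$ when $\delta=0$. Averaging over $j$, we find uniformly in $T$

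$$f_k=\ln\frac{2e^\gamma}{\pi T}-\Phi\Big(\frac{k+1}{\pi T}\Big)+\frac{Q_k}{4T}+O\Big(\frac{\ln(k+2)}{k+1}\Big).\tag{29}$$

The term $Q_k/4T$ is absent for a closed shell. The function $\Phi$ is the familiar nonlocal kernel of a clean superconductor [14]. The first two terms add up to $-\ln(T+k+1)+O(1)$.

High temperatures are easily excluded. By Eq. (16), $E\le\sup_KV_K$, and each $V_K$ decreases with $T$. Equations (21) and (28), evaluated at $T_1=\max\{2T_0,\ln\mu\}$, then show that the gas is stable for all $T\ge T_1$. As $T_1/\mu\to0$, Eq. (18) covers all lower temperatures.

The condition $\lambda E_\infty>1$ is equivalent to $\mathcal A<0$, where

$$\mathcal A=\inf\mathrm{spec}\,\big[\lambda^{-1}\sec\theta-\Lambda-2\ln\cos\theta-f\big],\qquad fe_k=f_ke_k.\tag{30}$$

Consider first $\delta=0$ and $\lambda\Lambda\to x<1$, and put $T=\lambda\tau'/4$. By Eq. (29), $\lambda$ times the operator in Eq. (30) is $\sec\theta-x-Q/\tau'$ plus a remainder. The remainder is bounded below by $-o(1)$, uniformly in $T$. At fixed $\tau'$, it tends to zero on every smooth trial function of compact support.

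The leading operator has a negative eigenvalue for $\tau'<\tau(x)$. For $\tau'>\tau(x)$ it is at least $(1-x)[1-\tau(x)/\tau']$. For $\tau'$ bounded below, the error in Eq. (18) is $o(1/\lambda)$, which amounts to a vanishing relative change of $\lambda$. This proves the first part of Eq. (4).

The trial vector $e_0$ and Jensen's inequality give

$$\tau(x)\ge\int\frac{e_0^2\cos\theta\,d\theta}{1-x\cos\theta}\ge\frac{\bar\rho}{1-\bar\rho x},$$

since $\int e_0^2\cos\theta\,d\theta=\bar\rho$. The second inequality is strict for $x>0$. The first is strict at $x=0$, because $\int e_0e_2\cos\theta\,d\theta\ne0$. This is the second part of Eq. (4).

The bound is very tight at $x=0$. On the span of the even $e_k$, $\cos\theta$ acts as $(\cos\theta+\sin\theta)/2\le2^{-1/2}$, whose variance in $e_0$ is $v_0=\frac14+\frac2{3\pi}-\bar\rho^2$. Since $Q_k\le1/3$ for $k>0$, splitting off $e_0$ gives $\tau(0)\le\bar\rho+v_0/(3\bar\rho-2^{-1/2})<0.680$. This explains why Eq. (1) matched the BdG calculations of ref. [4] so well at weak coupling.

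For stronger coupling, put $\sigma=T\sqrt\lambda$ and $\kappa=\sqrt\lambda/4T$, with $\kappa=0$ for a closed shell. With $h=\sqrt\lambda$ and $q_k=2h(k+1)$, Eq. (29) shows that $\mathcal A+\ln t$ is the bottom of the spectrum of

$$\frac{\sec\theta-1-2\lambda\ln\cos\theta}{h^2}+W_\sigma(q_k)-\kappa\frac{1+(-1)^k}{q_k}+O\big(\sqrt{h/q_k}\big).\tag{31}$$

The first term acts as a kinetic energy on the lattice $q_k$, and the other terms are diagonal. We claim that, as $\lambda\to0$ with $\lambda\kappa^2\to0$,

$$\mathcal A+\ln t=\mathcal E(\sigma,\kappa)+o(1+\kappa^2).\tag{32}$$

It suffices to treat sequences along which $\sigma$ and $\kappa$ converge, possibly to infinity. Suppose first that both limits are finite. Let $\chi(q)$ interpolate linearly between $\chi(0)=0$ and the values $\chi(q_k)=u_k/\sqrt{2h}$. Then

$$h^{-2}\int u^2\sin^2\theta\,d\theta=\frac1{4h^2}\sum_k(u_k-u_{k-1})^2=\int\chi'^2dq.$$

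Since $\sec\theta-1\ge\frac12\sin^2\theta$, the kinetic term is at least $\frac12\int\chi'^2dq$.

Because $\chi(q)^2\le q\int\chi'^2$, the attractive terms in the region $q<\epsilon$ are bounded by a constant times $\epsilon\int\chi'^2$. Near-minimizers therefore have bounded kinetic energy, and a subsequence converges uniformly on bounded intervals. On $\epsilon<q<1/\epsilon$ the Riemann sums converge, while the alternating term and the error term vanish. For $q>1/\epsilon$ the potential lies above the ground state energy once $\epsilon$ is small. This gives the lower bound in Eq. (32).

For the upper bound, sample a smooth $\chi$ of compact support in $(0,\infty)$. Poisson summation gives $|u|\le C_nh^{-1/2}(1+\theta/h)^{-n}\cos\theta$ for every $n$. The kinetic term then tends to $\frac12\int\chi'^2dq$, and the other terms converge as before.

If $\sigma\to\infty$, subtract $\ln\sigma$. The remaining potential $\Phi$ is nonnegative and tends to zero, and $\kappa\to0$. The same argument shows that both energies tend to zero.

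If $\kappa\to\infty$, divide the operator by $\kappa^2$ and use $h=\kappa\sqrt\lambda$ instead. The logarithmic potential drops out. Both problems then tend to the hydrogen Hamiltonian $-\frac12d^2/dq^2-1/q$, with energy $-1/2$. This completes the proof of Eq. (32).

The last case also shows that $\inf\mathrm{spec}[\sec\theta-1-hQ]\simeq-h^2/2$ as $h\to0$. This quantity decreases with $h$ and equals $x-1$ at $h=1/\tau(x)$. The third part of Eq. (4) follows.

Equation (8) requires monotonicity in $T$. An integration by parts gives, with $z=q/2\pi\sigma$,

$$\sigma\frac{\partial W_\sigma}{\partial\sigma}=1-z\Phi'(z)=\frac1z\int_0^\infty\frac{\coth v-1/v}{\sinh v}\sin(zv)\,dv>0.$$

The integral is positive because the factor multiplying the sine is positive and decreasing. Indeed, it is the product of $v/\sinh v$ and $\sum_{n\ge1}2/(v^2+n^2\pi^2)$. Thus $\mathcal E$ increases strictly with $\sigma$, and it decreases strictly with $\kappa$. The right side of Eq. (8) rises from $-\infty$ to $\infty$, so the root is unique.

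If $t$ stays above $t_*$, then at the root $\sigma$ is bounded away from zero and $\kappa\to0$. If $t$ stays below $t_*$, then $\kappa$ is bounded away from zero and $\sigma\to0$. In the latter case $\lambda\kappa^2\to0$, because $-\lambda\ln t=1-\lambda\Lambda+o(1)$ and $\mathcal E\simeq-\kappa^2/2$ for large $\kappa$.

In both cases, multiplying $T_*$ by a fixed factor $1\pm\epsilon$ changes $\mathcal E$ by at least a positive constant times $1+\kappa^2$. This exceeds the error in Eq. (32). It also exceeds the effect of Eq. (18), which shifts $1/\lambda$ by $o(1)$, since now $B=O(\ln\mu)$. The gas is therefore unstable at $(1-\epsilon)T_*$ and stable at all $T\ge(1+\epsilon)T_*$. This proves $T_c\simeq T_*$.

For a closed shell, $B\le\ln\mu+2$ at every temperature, and $\inf_\sigma\mathcal E(\sigma,0)=\ln t_*$. By Eqs. (18) and (32), the gas is stable at all temperatures if $t$ stays below $t_*$. If $t$ stays above $t_*$, we again have $T_c\simeq T_*$. Hence $t\to t_*$ at the critical coupling, and solving for $1/\lambda$ yields Eq. (9).

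Equation (8) contains both earlier regimes. For $t\ll1$ it gives $T_*\simeq\sqrt{\lambda/[32\ln(1/t)]}$, which continues the square root law of Eq. (4). For $t\gg1$ the expansion $\Phi(z)\simeq7\zeta(3)z^2/12$ makes Eq. (6) a harmonic oscillator, and

$$1-\frac{T_*}{T_0}\simeq\frac3{T_0}\sqrt{\frac{7\zeta(3)}{96\pi^2\lambda}}.$$

This is the small-$\lambda$ form of the shift found in ref. [6].

The failure of Eq. (1) has a simple physical origin. A constant gap averages the coupling over the whole cloud, which reduces it by the factor $\bar\rho$. As $\lambda\Lambda$ approaches one, the optimal pairing field instead contracts towards the centre, where the coupling is largest.

These results concern the linearized mean-field theory in a harmonic single-particle potential, which is also the setting of Eq. (1). The Hartree field splits the Fermi shell by about $5n_FG/32$ [3]. Equation (16) therefore applies directly to small clouds, where this splitting is minor. The large-$\mu$ laws apply when the trap is shaped so that its sum with the Hartree field is harmonic. Equations (4), (8) and (9) are approached only logarithmically in the atom number, so Eq. (16) is the one to use at moderate sizes. We have not treated induced interactions [15], or the fluctuations that round the transition in a finite cloud [16].

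In conclusion, we have obtained the pair kernel of a harmonically trapped Fermi gas exactly and followed the critical temperature from intrashell to bulk pairing. The constant-gap formula is accurate at the weakest couplings, but it misses both the position and the exponent of the singularity. The passage to bulk superfluidity occurs in a narrow range around $k_BT_0\sqrt\lambda\approx0.419\,\hbar\omega_T$, which is also where a closed-shell gas first pairs.
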